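\documentclass[12pt]{amsart}

\usepackage{amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\id}{\operatorname{id}}

\title[Proper holomorphic maps with small fibres]{Proper holomorphic maps of open Riemann surfaces into $\C^2$ and $(\C^*)^2$ with arbitrarily small fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be an open Riemann surface with a fixed complex structure. We prove that every continuous map from $X$ to $\C^2$, $\C^*\times\C$ or $(\C^*)^2$ is homotopic to a proper holomorphic immersion that identifies only pairs of points in a prescribed neighbourhood of the diagonal of $X\times X$. We also prove that every smooth affine algebraic curve, and the interior of every compact bordered Riemann surface, has a finite branched covering that embeds properly holomorphically into $\C^2$.
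\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\noindent
The conjecture of Forster, and of Bell and Narasimhan, predicts that every open Riemann surface is biholomorphic to a smooth closed complex curve in $\C^2$. Its history is described in \cite[\S\S9.10--9.11]{Forstneric2017} and \cite{ForstnericSurvey}. Building on work of Wold \cite{Wold2006}, Forstneri\v c and Wold verified it for the interior of any compact bordered Riemann surface that is already embedded in $\C^2$ \cite{ForstnericWold2009}, and for a large class of planar domains \cite{ForstnericWold2013}. Further examples are given in \cite{AlarconForstneric}.

Results that apply to all surfaces give up part of the conjecture. One may give up the complex structure. \v Cerne and Forstneri\v c \cite{CerneForstneric2002} and Alarc\'on and L\'opez \cite{AlarconLopez2013} showed that every topological type is then realised, and Ritter \cite{RitterSoft} proved a soft Oka principle, which provides a proper embedding into $(\C^*)^2$ in any homotopy class once the complex structure has been deformed. Alternatively, one may give up injectivity. Proper immersions into $\C^2$ are classical, and Andrist and Wold \cite{AndristWold2014} constructed them into every Stein surface with the density or volume density property. For finitely connected planar domains, L\'arusson and Ritter \cite{LarussonRitter2014} were in most cases able to keep the number of double points finite. For a general surface, these constructions say nothing about which points are identified.

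We keep the complex structure and show that the failure of injectivity can be confined to an arbitrarily small scale. Here is the simplest form of the result.

\begin{theorem}
\label{thm:simple}
Let $X$ be an open Riemann surface with a Riemannian distance function $d_X$, and let $\epsilon : X\to(0,\infty)$ be continuous. There is a proper holomorphic immersion $F : X\to\C^2$ such that
\[ F(p)=F(q)\quad\text{implies}\quad d_X(p,q)<\epsilon(p). \]
\end{theorem}

This is not a general position statement. Intersections of complex curves in a complex surface persist under perturbation, so the maps in question are not dense among holomorphic maps.

Theorem~\ref{thm:simple} is a special case of Theorem~\ref{thm:main}, an Oka principle with approximation for such maps into $\C^2$, $\C^*\times\C$ and $(\C^*)^2$. It is a counterpart, with no deformation of the complex structure, of the main theorem of \cite{RitterSoft}. One consequence is the following separation property. No Runge condition is imposed on the sets.

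\begin{corollary}
\label{cor:separation}
Let $(E_i)$ be a locally finite family of pairwise disjoint closed subsets of an open Riemann surface $X$. Every continuous map from $X$ to $\C^2$, $\C^*\times\C$ or $(\C^*)^2$ is homotopic to a proper holomorphic immersion $F$ for which the sets $F(E_i)$ are pairwise disjoint.
\end{corollary}

Our second result gives genuine embeddings, again with no deformation of the complex structure, after passing to a finite covering. By a \emph{branched covering} we mean a proper holomorphic surjection of connected Riemann surfaces.

\begin{theorem}
\label{thm:covering}
Let $X$ be either
\begin{enumerate}
 \item an open Riemann surface that admits a proper holomorphic map to $\C$, of degree $n$ say (for example, any smooth affine algebraic curve), or
 \item the interior of a compact bordered Riemann surface of genus $g$, in which case we put $n=g+1$.
\end{enumerate}
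Then there is a branched covering $\widetilde X\to X$ of degree at most $\binom n2+2$ such that $\widetilde X$ embeds properly holomorphically into $\C^2$.
\end{theorem}

The conjecture itself is not settled here. Our construction gives no bounds that would let $\epsilon$ tend to zero in Theorem~\ref{thm:simple}, and we cannot reduce the degree in Theorem~\ref{thm:covering} to one.

We briefly describe the methods and where they come from. To prove Theorem~\ref{thm:main} we enlarge the domain of a map by one small disc at a time. It is known from \cite{AndristWold2014,ForstnericRitter2014,AFRW2016} that the image of the new disc can be kept out of a holomorphically convex compact set, and in those papers this is used to obtain properness. The new point is to include in that set the image of the \emph{whole surface constructed so far}, apart from a small neighbourhood of the new disc. All new double points then arise inside this neighbourhood. A priori the permitted scale could grow at each step. It does not, because the disc is attached along a real arc, and Stolzenberg's theorem lets us move the arc off the hull of the enlarged set, whatever double points are already present. For properness we use the automorphisms of Wold, in the manner of \cite{AlarconLopez2013,RitterSoft}, since they create no double points.

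The proof of Theorem~\ref{thm:covering} is independent of this and is explicit. It rests on an analytic analogue of Skolem's theorem that a primitive integer polynomial takes a unit value at some algebraic integer. The use of line bundles in proving this analogue follows Moret-Bailly \cite{MoretBailly1989}.

Section~\ref{sec:techniques} collects the tools we need in the target. Section~\ref{sec:enlarging} contains the two extension steps, which are combined in Section~\ref{sec:main} to prove the main theorem. Theorem~\ref{thm:covering} is proved in Section~\ref{sec:covering}.

\section{Approximation techniques for the target}
\label{sec:techniques}

\noindent
Throughout, $Y=Y_1\times Y_2$ is one of $\C\times\C$, $\C^*\times\C$ and $\C^*\times\C^*$, with coordinates $(z,w)$. It is a quotient of the additive group $\C^2$. We write $y+v$ for the translate of $y\in Y$ by $v\in\C^2$, and we give $Y$ the translation invariant distance function $d$ and holomorphic volume form $\omega$ induced from $\C^2$. The words \emph{convex} and \emph{hull} always refer to $\OO(Y)$-convexity of compact sets.

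A \emph{box} is either empty or a set $P_r\subset Y$, $r>1$, defined as the product of a disc $\{|\cdot|\le r\}$ for each factor $\C$ and an annulus $\{1/r\le|\cdot|\le r\}$ for each factor $\C^*$. A box $L$ is convex, $Y\setminus L$ is connected, and $\pi_1(Y\setminus L)\to\pi_1(Y)$ is surjective.

Let $X$ be an open Riemann surface. A map is \emph{holomorphic on} a compact set $A\subset X$ if it is holomorphic on a neighbourhood of $A$. It is \emph{generic} if, on some such neighbourhood, it is an immersion whose only multiple points are finitely many transverse double points. Suppose that $A$ is the union of a compact domain with piecewise smooth boundary and a finite graph attached to it. By Mergelyan's theorem on Riemann surfaces \cite{FFW2020} and jet transversality \cite[\S\S8.8--8.9]{Forstneric2017}, every continuous map $A\to Y$ that is holomorphic in the interior of $A$ is a uniform limit of generic holomorphic maps on $A$. We call this \emph{generic approximation}.

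We use three further known results. The first is Stolzenberg's theorem \cite{Stolzenberg1966}, transferred to $Y$ by a proper embedding into Euclidean space.

\begin{theorem}
\label{thm:stolzenberg}
Let $L\subset Y$ be convex, and let $\Gamma\subset Y$ be a finite union of smooth compact real curves. The part of the hull of $L\cup\Gamma$ outside $L\cup\Gamma$ is a one-dimensional analytic subset of $Y\setminus(L\cup\Gamma)$, or is empty. It is empty if $\Gamma$ is an embedded arc disjoint from $L$.
\end{theorem}

The pair $(Y,\omega)$ has the volume density property \cite{Andersen1990,Varolin2001}. This gives the following case of the Anders\'en--Lempert theorem; see \cite{ForstnericRosay1993} and \cite[Theorem~2.11 and Remark~2.12]{RitterSoft}.

\begin{theorem}
\label{thm:AL}
Let $O,O'\subset Y$ be disjoint open sets, with $O'$ contractible. Let $\psi_t : O'\to Y\setminus O$, $t\in[0,1]$, be a $\CC^1$-isotopy of injective holomorphic maps that preserve $\omega$, with $\psi_0$ the inclusion. Let $Z\subset O$ and $C\subset O'$ be compact sets such that $Z\cup\psi_t(C)$ is convex for every $t$. Then there are holomorphic automorphisms of $Y$ converging uniformly to the identity on $Z$ and to $\psi_1$ on $C$.
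\end{theorem}

The third result is Wold's lemma. For $\C^2$ see \cite[Lemma~1]{Wold2006} and \cite{KLW2009}. For the other two targets see \cite[Lemma~4]{Ritter2013} and \cite[Lemma~2.13]{RitterSoft}. Our hypothesis is a special case of the nice projection property assumed there.

\begin{lemma}
\label{lem:wold}
Let $Z\subset Y$ be convex, and let $\Gamma\subset Y\setminus Z$ be a finite union of pairwise disjoint, smoothly and properly embedded copies of $\R$. Suppose that for some $r$ the set $\Gamma\cap\{|w|\le r\}$ is compact, and that $w$ maps $\Gamma\cap\{|w|\ge r\}$ diffeomorphically onto a union of disjoint arcs along which $|w|$ increases strictly to infinity. Then for every compact $L'\subset Y$ there is a holomorphic automorphism $\Phi$ of $Y$, arbitrarily close to the identity on $Z$, such that $\Phi(\Gamma)\cap L'=\varnothing$.
\end{lemma}

We also recall a consequence of Brouwer's theorem. If $Z^+$ is a compact neighbourhood of a compact set $Z$, then for small $\delta>0$,
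\begin{equation}
\label{eq:degree}
\sup_{y\in Z^+}d(\Phi(y),y)<\delta\quad\text{implies}\quad\{y : d(y,Z)<\delta\}\subset\Phi(Z^+)
\end{equation}
for every continuous map $\Phi : Z^+\to Y$.

The next lemma spares us from having to determine any hull exactly.

\begin{lemma}
\label{lem:hull}
Let $V\subset X$ be open, and let $F : V\to Y$ be a holomorphic map that identifies only finitely many pairs of distinct points. Let $E\subset V$ be a compact domain with piecewise smooth boundary, let $L\subset Y$ be convex, and let $Z$ be the hull of $L\cup F(E)$. If $\Omega\subset V\setminus E$ is a connected open set with $F(\Omega)\cap L=\varnothing$ and $F(\Omega)\not\subset Z$, then $\Omega\cap F^{-1}(Z)$ is at most countable.
\end{lemma}

\begin{proof}
By the maximum principle, $Z$ is the hull of $L\cup F(bE)$. The set $\Omega_0=\Omega\setminus F^{-1}(F(bE))$ is the complement of a finite subset of $\Omega$, so it is connected and dense in $\Omega$. By Theorem~\ref{thm:stolzenberg}, $\Omega_0\cap F^{-1}(Z)$ is an analytic subset of $\Omega_0$. It is not all of $\Omega_0$, since $Z$ is closed and $F(\Omega)\not\subset Z$. Hence it is discrete in $\Omega_0$.
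\end{proof}

The following is a version of the avoidance arguments in \cite{AndristWold2014,AFRW2016}. It matters that $N$ and $\delta$ do not depend on the quality of the approximation.

\begin{lemma}
\label{lem:disc}
Let $U\subset\C$ be the open unit disc, $\gamma\subset U$ a smoothly embedded compact arc, and $Z\subset Y$ a convex set. Let $F$ be a holomorphic embedding of a neighbourhood of $\gamma$ into $Y\setminus Z$. Then there are an open neighbourhood $N$ of $\gamma$ and a number $\delta>0$ such that $F|_N$ is a uniform limit of restrictions of holomorphic maps $G : U\to Y$ with $d(G(U),Z)\ge\delta$.
\end{lemma}

\begin{proof}
Choose a Jordan domain $D_1$ with $\gamma\subset D_1\Subset U$ such that $F$ is an embedding near $\overline D_1$. The set $Z\cup F(\gamma)$ is convex by Theorem~\ref{thm:stolzenberg}. So there are disjoint open sets $O_0\supset Z$ and $O_1\supset F(\gamma)$, with $O_1\cap F(bD_1)=\varnothing$, whose union is Stein and Runge in $Y$. Fix a convex neighbourhood $Z^+\subset O_0$ of $Z$, and Jordan domains $\gamma\subset N\Subset D\Subset D_1$ with $F(\overline D)\subset O_1$.

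Let $C\subset D$ be a closed Jordan domain. Then $F(C)$ is holomorphically convex in the closed complex curve $F(D_1)\cap O_1$ of $O_1$, and therefore in $O_1$. It follows that
\begin{equation}
\label{eq:convex}
Z^+\cup F(C)\ \text{is convex.}
\end{equation}

Take a round disc $D_0\subset D$ with centre $\zeta_0$. Put $\kappa_\lambda(\zeta)=\zeta_0+\lambda(\zeta-\zeta_0)$, and choose $\lambda_0>0$ with $\kappa_{\lambda_0}(U)\subset D_0$. Let $\rho_s : D\to D$ correspond to multiplication by $s$ under a Riemann map of $D$ taking $\zeta_0$ to $0$, and choose $s_0>0$ with $\rho_{s_0}(D)\subset D_0$. Follow in turn the three paths
\[ \kappa_{\lambda_0}\circ\rho_s\ \ (s:1\to s_0),\qquad \kappa_\lambda\circ\rho_{s_0}\ \ (\lambda:\lambda_0\to1),\qquad \rho_s\ \ (s:s_0\to1). \]
After reparametrisation we obtain a smooth isotopy of injective holomorphic maps $\varphi_t : D\to D$ from $\varphi_0=\kappa_{\lambda_0}$ to $\varphi_1=\id$.

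Near $F(\overline D)$ there are holomorphic coordinates $(\zeta,\eta)$ in which $F(\zeta)=(\zeta,0)$. Replacing $\eta$ by the primitive, with respect to $\eta$, of the coefficient of $\omega$, we may assume that $\omega=d\zeta\wedge d\eta$. The maps
\[ \tilde\varphi_t(\zeta,\eta)=\bigl(\varphi_t(\zeta),\,\eta/\varphi_t'(\zeta)\bigr) \]
are injective and preserve $\omega$. On a thin contractible neighbourhood of $F(\overline N)$ they are defined for all $t$ and take values in $O_1$. By \eqref{eq:convex}, Theorem~\ref{thm:AL} applies to $\psi_t=\tilde\varphi_t\circ\tilde\varphi_0^{-1}$ and the compact sets $Z^+$ and $F(\varphi_0(\overline N))$. It gives automorphisms $\Phi$ such that $\Phi$ approximates the identity on $Z^+$ and
\[ G=\Phi\circ F\circ\kappa_{\lambda_0} : U\to Y \]
approximates $F$ on $\overline N$. Since $F(\kappa_{\lambda_0}(U))\subset O_1$, the set $G(U)$ is disjoint from $\Phi(Z^+)$. Now apply \eqref{eq:degree}.
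\end{proof}

\section{Enlarging the domain of a map with control over its fibres}
\label{sec:enlarging}

\noindent
Fix an open Riemann surface $X$ and an open neighbourhood $W$ of the diagonal in $X\times X$. The following notion is modelled on the $\epsilon$-maps of dimension theory.

\begin{definition}
A map $F$ is a \emph{$W$-map on} $A\subset X$ if $(p,q)\in W$ whenever $p,q\in A$ and $F(p)=F(q)$.
\end{definition}

If $A$ is compact, then so is $(A\times A)\setminus W$. A continuous $W$-map on $A$ therefore remains one after a uniformly small perturbation. If it is defined near $A$, it is also a $W$-map on a neighbourhood of $A$.

By a \emph{bordered domain} we mean a compact subsurface of $X$ with smooth boundary, not necessarily connected. A bordered domain $A'$ is a \emph{thickening} of $A$ if $A\subset\mathring A'$ and $A'\setminus\mathring A$ is a collar $bA\times[0,1]$. A \emph{cross-cut} of $A$ is a smoothly embedded arc in $A$ that meets $bA$ exactly at its endpoints, and does so transversally.

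The next lemma is the main step of the construction.

\begin{lemma}
\label{lem:bump}
Let $A\subset X$ be a bordered domain. Let $B\subset B'$ be closed discs cut off from $A$ by disjoint cross-cuts, and suppose that $B'\times B'\subset W$. Put $A_0=\overline{A\setminus B}$. Let $L$ be a box, and let $F$ be a holomorphic $W$-map on $A_0$ with $F(A_0\cap B')\cap L=\varnothing$. Then $F$ can be approximated uniformly on $A_0$ by holomorphic $W$-maps $F'$ on $A$ with $F'(B')\cap L=\varnothing$.
\end{lemma}

\begin{proof}
Let $\gamma=A_0\cap B$ be the cross-cut bounding $B$, and put $E=\overline{A\setminus B'}$.

\emph{Step 1: moving $\gamma$ off a hull.} Choose a box $P$ containing $L\cup F(A_0)$ in its interior. Attach to $A_0$ a short arc $\tau\subset B$ at an interior point of $\gamma$. Extend $F$ continuously over $\tau$ by a path in $Y\setminus L$ that ends outside $P$. After generic approximation we may assume that $F$ is generic on $A_0\cup\tau$, with all the stated properties preserved. Let
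\[ Z=\text{the hull of }L\cup F(E), \]
so that $Z\subset P$.

Lemma~\ref{lem:hull} applies to a thin connected neighbourhood $\Omega$ of $\gamma\cup\tau$, and shows that $\Omega\cap F^{-1}(Z)$ is at most countable. There are uncountably many pairwise disjoint cross-cuts in $B$ that are parallel to $\gamma$ and as close to it as we wish. One of them avoids both $F^{-1}(Z)$ and the preimages of the double points of $F$. Replace $\gamma$ by this cross-cut. This slightly enlarges $A_0$ and shrinks $B$, and it leaves $B'$, $E$ and $Z$ unchanged. The hypotheses of the lemma still hold, and now $F$ embeds a neighbourhood of $\gamma$ into $Y\setminus Z$.

\emph{Step 2: gluing.} Let $U\Subset X$ be a neighbourhood of $B$ biholomorphic to the unit disc, and let $N$ and $\delta$ be given by Lemma~\ref{lem:disc}. The compact sets $A_0\setminus N$ and $B\setminus N$ are disjoint. Choose open neighbourhoods $V_0$ and $V_1$ of them, relatively compact in the domain of $F$ and in $U$ respectively, and a smooth function $\chi$ on $X$ with $\chi=0$ on $V_0$ and $\chi=1$ on $V_1$. Then $V=V_0\cup N\cup V_1$ is a neighbourhood of $A$, and $(V_0\cup N)\cap(V_1\cup N)=N$.

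Now take a holomorphic map $G : U\to Y$ with $d(G(U),Z)\ge\delta$ that is very close to $F$ on $N$. On $N$ we can write $G=F+c$, where $c : N\to\C^2$ is holomorphic and $\|c\|_N$ is as small as we wish. The form $c\,\bar\partial\chi$, extended by zero, is smooth and bounded on $V$. Integrating it against a Cauchy kernel of $X$ gives a solution of $\bar\partial u=c\,\bar\partial\chi$ on $V$ with $\|u\|_V\le\mathrm{const}\cdot\|c\|_N$, where the constant is independent of $G$. The maps
\[ a=\chi c-u\ \text{ on }V_0\cup N,\qquad b=(\chi-1)c-u\ \text{ on }V_1\cup N \]
are holomorphic and uniformly small, and $a-b=c$ on $N$. Hence $F+a$ and $G+b$ together define a holomorphic map $F' : V\to Y$.

\emph{Step 3: the fibres.} If $c$ is small enough, then $F'$ is close to $F$ on $A_0$, it is a $W$-map on $A_0$, and $F'(A_0\cap B')\cap L=\varnothing$. Moreover,
\[ d(F'(p),Z)>\delta/2\ \text{ for }p\in B,\qquad d(F'(q),Z)<\delta/2\ \text{ for }q\in E. \]
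Thus $F'(B)$ is disjoint from both $L$ and $F'(E)$. Suppose that $F'(p)=F'(q)$ with $p,q\in A$. If both points are in $A_0$, then $(p,q)\in W$. Otherwise one of them is in $B$, so the other is not in $E$, and $(p,q)\in B'\times B'\subset W$.
\end{proof}

The same $W$ occurs in the hypothesis and in the conclusion, so the lemma can be iterated.

\begin{proposition}
\label{prop:thicken}
Let $A'$ be a thickening of a bordered domain $A$, and let $L$ be a box. Every holomorphic $W$-map $F$ on $A$ with $F(bA)\cap L=\varnothing$ can be approximated uniformly on $A$ by holomorphic $W$-maps $F'$ on $A'$ with $F'(A'\setminus\mathring A)\cap L=\varnothing$.
\end{proposition}

\begin{proof}
Use coordinates $(\theta,r)\in bA\times[0,1]$ on $A'\setminus\mathring A$. For a smooth function $h : bA\to(0,1]$, put $A_h=A\cup\{r\le h(\theta)\}$. If $h$ is a small constant $h_0$, then $F$ is a holomorphic $W$-map on $A_h$ and $F(A_h\setminus\mathring A)\cap L=\varnothing$.

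Choose a smooth partition of unity $\chi_1,\dots,\chi_m$ on $bA$ with supports in short intervals, and a large integer $k$. Starting from $h_0$, add $(1-h_0)\chi_i/k$ to $h$ for $i=1,\dots,m$ in turn, and repeat this $k$ times. This leads from $A_{h_0}$ to $A'$, and every function $h$ that occurs has oscillation at most $1/k$. If the intervals are short enough and $k$ is large enough, the region added in each step lies in a disc $B$ cut off from the new domain, and $B$ lies in a slightly larger such disc $B'\subset\{r>0\}$ with $B'\times B'\subset W$. Apply Lemma~\ref{lem:bump} at each of these finitely many steps.
\end{proof}

To obtain proper maps we must also move the boundary outwards. The next lemma adapts \cite[Lemma~3.2]{RitterSoft}, which concerns embeddings, to maps with double points.

\begin{lemma}
\label{lem:lift}
Let $M\subset X$ be a bordered domain, and let $L\subset L'$ be boxes. Let $F$ be a holomorphic $W$-map on $M$ with $F(bM)\cap L=\varnothing$. Given $\epsilon>0$ and a neighbourhood of $M$, there are a thickening $A$ of $M$ in this neighbourhood and a holomorphic $W$-map $F'$ on $A$ such that:
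\begin{enumerate}
 \item $d(F',F)<\epsilon$ on $M$,
 \item $F'(A\setminus\mathring M)\cap L=\varnothing$,
 \item $F'(bA)\cap L'=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a box $L^+$ that contains $L$ in its interior and is disjoint from $F(bM)$. To the $i$th component of $bM$, $i=1,\dots,m$, attach a short arc leading to a small closed disc. Choose large numbers $z_i$ so that the discs $\{|z-z_i|\le1\}\subset Y_1$ are pairwise disjoint and miss the first projection of $L^+\cup F(M)$. Extend $F$ by mapping the $i$th attached disc biholomorphically onto $\{|z-z_i|\le1\}\times\{1\}$, and the attached arcs onto arcs in $Y\setminus L^+$. By general position we can do this without creating new multiple points, and so that the arcs miss the curves $\{z=z_i\}$.

After generic approximation, there is an open neighbourhood $V$ of $M$ with the following properties.
\begin{itemize}
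 \item $V\setminus M$ is a union of disjoint open collars $\Omega_1,\dots,\Omega_m$, containing the attached discs.
 \item $F$ is a generic $W$-map on $\overline V$, and $F(\overline V\setminus\mathring M)\cap L^+=\varnothing$.
 \item The function $z\circ F$ takes each value near $z_i$ exactly once in $V$, counting multiplicity. It takes the value $z_i$ at a point $a_i\in\Omega_i$.
\end{itemize}

For small $c>0$ define
\[ \sigma(z,w)=\Bigl(z,\ w+\sum_{i}\frac{c}{z-z_i}\Bigr)\quad\text{or}\quad\sigma(z,w)=\Bigl(z,\ w\prod_{i}\Bigl(1-\frac{c}{z-z_i}\Bigr)\Bigr), \]
according as $Y_2=\C$ or $Y_2=\C^*$. Let $V^*$ be $V$ with the points $a_i$ removed. In the second case, also remove the points $a_i'\in\Omega_i$ where $z\circ F=z_i+c$. Then $G=\sigma\circ F : V^*\to Y$ is an immersion that identifies the same pairs of points as $F$. If $c$ is small, then $G$ is close to $F$ on $M$ and $G(V^*\setminus\mathring M)\cap L^+=\varnothing$. Indeed, near each $a_i$ the first component of $G$ lies outside the projection of $L^+$, and elsewhere $G$ is uniformly close to $F$.

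Let $Z$ be the hull of $L^+\cup G(M)$. Since $G$ tends to infinity at $a_i$, the set $G^{-1}(Z)$ avoids a neighbourhood of $a_i$, and by Lemma~\ref{lem:hull} it meets $\Omega_i$ in an at most countable set. We can therefore choose a smooth Jordan curve $\beta_i\subset\Omega_i$ through $a_i$, parallel to $bM$, that avoids $G^{-1}(Z)$ and the preimages of the double points. We choose it so that $a_i'$, if defined, lies on its outer side, and so that near $a_i$ it is given by $z\circ F=z_i+e_is$, $s\in\R$. The direction $e_i\in\C^*$ is at our disposal. The curves $\beta_i$ bound a thickening $A'$ of $M$, and $G$ is a proper map from $A'\setminus\{a_1,\dots,a_m\}$ to $Y$.

On $\beta_i$ near $a_i$, the function $w\circ G$ is the sum of $b_i/(e_is)$ and a smooth function of $s$, where $b_i\ne0$ does not depend on $e_i$. Choose the $e_i$ so that the real lines $\R b_i/e_i$ are distinct. Then $\Gamma=G(bA'\setminus\{a_1,\dots,a_m\})$ and $Z$ satisfy the hypotheses of Lemma~\ref{lem:wold}. Let $\Phi$ be an automorphism that is close to the identity on $Z$ and has $\Phi(\Gamma)\cap L'=\varnothing$, and put $F'=\Phi\circ G$.

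The map $F'$ is a $W$-map and satisfies (1). By \eqref{eq:degree} we have $L\subset\Phi(L^+)$, so $F'(V^*\setminus\mathring M)\cap L=\varnothing$. Finally, the points of $A'\setminus\{a_1,\dots,a_m\}$ that $F'$ maps into $L'$ form a compact subset of $\mathring A'$. Any thickening $A\subset\mathring A'$ of $M$ containing this subset in its interior satisfies (2) and (3).
\end{proof}

\section{Main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $Y$ be $\C^2$, $\C^*\times\C$ or $(\C^*)^2$. Let $X$ be an open Riemann surface, $K\subset X$ an $\OO(X)$-convex compact set, and $W\subset X\times X$ an open neighbourhood of the diagonal. Let $f : X\to Y$ be a continuous map that is holomorphic near $K$ and is a $W$-map on $K$ (for instance, injective on $K$). For every $\epsilon>0$ there is a proper holomorphic immersion $F : X\to Y$ with the following properties.
\begin{enumerate}
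 \item $F$ is homotopic to $f$.
 \item $d(F,f)<\epsilon$ on $K$.
 \item The only multiple points of $F$ are transverse double points.
 \item If $F(p)=F(q)$, then $(p,q)\in W$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K$ is empty, deform $f$ to a holomorphic embedding near a small closed disc, and take that disc as $K$. Choose a strictly subharmonic Morse exhaustion function on $X$ with regular sublevel sets $M_0\Subset M_1\Subset\cdots$ exhausting $X$, such that $K\subset\mathring M_0$ and $f$ is a holomorphic $W$-map on $M_0$. Put $L_0=\varnothing$ and $L_j=P_{j+1}$ for $j\ge1$.

Set $A_0=M_0$ and $F_0=f$. For $j\ge1$ we construct thickenings $A_j\subset\mathring M_{j+1}$ of $M_j$ and generic holomorphic $W$-maps $F_j$ on $A_j$ such that:
\begin{enumerate}
 \item[(i)] $F_j$ is homotopic to $f$ on $A_j$,
 \item[(ii)] $F_j(bA_j)\cap L_j=\varnothing$,
 \item[(iii)] $F_j(A_j\setminus\mathring A_{j-1})\cap L_{j-1}=\varnothing$,
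 \item[(iv)] $d(F_j,F_{j-1})<\epsilon_{j-1}$ on $A_{j-1}$,
\end{enumerate}
where $\epsilon_{j-1}>0$ may be chosen after $F_{j-1}$. Note that (i) and (ii) hold for $j=0$.

Suppose that $A_j$ and $F_j$ are given. The exhaustion function has critical points of index $0$ and $1$ only. Hence there is a finite graph $T\subset\mathring M_{j+1}$, attached to $A_j$ at finitely many boundary points, such that $M_{j+1}$ is a regular neighbourhood of $A_j\cup T$. By (i) and the homotopy extension property, $F_j|_{A_j}$ extends to a continuous map on $A_j\cup T$ that is homotopic to $f$. Since $Y\setminus L_j$ is connected and its fundamental group surjects onto that of $Y$, condition (ii) lets us deform the extension, relative to $A_j$, so that it maps $T$ into $Y\setminus L_j$. By general position we may assume that it has no new multiple points, so it is a $W$-map on $A_j\cup T$.

Generic approximation now gives a holomorphic $W$-map on a thin regular neighbourhood $A$ of $A_j\cup T$ that sends $A\setminus\mathring A_j$ into $Y\setminus L_j$. The domain $M_{j+1}$ is a thickening of $A$. Apply Proposition~\ref{prop:thicken} to $A\subset M_{j+1}$ and $L_j$. Then apply Lemma~\ref{lem:lift} to $M_{j+1}$ and $L_j\subset L_{j+1}$, and finally make the resulting map generic by a small perturbation. This yields $A_{j+1}$ and $F_{j+1}$. If the approximations are close enough, then (ii)--(iv) hold. So does (i), because $A_j\cup T$ is a deformation retract of $A_{j+1}$. This completes the induction.

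It remains to specify the numbers $\epsilon_j$. Take $\epsilon_0=\epsilon/2$. For $j\ge1$, take $\epsilon_j<\epsilon_{j-1}/2$ so small that every holomorphic map within $2\epsilon_j$ of $F_j$ on $A_j$ is a $W$-map on $A_j$, satisfies (i) and (iii), and is an immersion on $A_{j-1}$ with only transverse double points there. By (iv), the maps $F_j$ converge to a holomorphic map $F : X\to Y$ with $d(F,F_j)<2\epsilon_j$ on $A_j$ for every $j$. Thus $F$ is an immersion satisfying (2)--(4). By (iii) it maps $X\setminus\mathring A_j$ into $Y\setminus L_j$ for every $j$, so it is proper. By (i), $F$ and $f$ induce the same homomorphism $H_1(X;\Z)\to H_1(Y;\Z)$. As $Y$ is homotopy equivalent to a point, a circle or a torus, they are homotopic.
\end{proof}

Theorem~\ref{thm:simple} is the case $Y=\C^2$, $K=\varnothing$ and $W=\{(p,q) : d_X(p,q)<\epsilon(p)\}$. For Corollary~\ref{cor:separation}, let $W$ be the complement of the closed set $\bigcup_{i\ne k}E_i\times E_k$.

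\section{Embedding a finite branched covering}
\label{sec:covering}

\noindent
We begin with the analogue of Skolem's theorem mentioned in the introduction.

\begin{lemma}
\label{lem:skolem}
Let $D(z,t)\in\OO(\C)[t]$ have degree at most $m$ in $t$, and suppose that $D(z,\cdot)\not\equiv0$ for every $z\in\C$. Then there is a monic polynomial $Q\in\OO(\C)[t]$ of degree $m+2$ that has no common zero with $D$ in $\C^2$.
\end{lemma}

\begin{proof}
Let $[s:t]$ be homogeneous coordinates on $\PP^1$, and let $\OO(k)$ denote the pullback to $\C\times\PP^1$ of the line bundle of degree $k$ on $\PP^1$. Its sections are the binary forms of degree $k$ with entire coefficients. The form $s^{m+1}D(z,t/s)$ defines a divisor $\Delta\subset\C\times\PP^1$, possibly non-reduced, that contains $\{D=0\}$ and $\{s=0\}$. It contains no fibre $\{z\}\times\PP^1$, so it is finite over $\C$ and is a Stein space of dimension one. Therefore
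\[ H^1(\Delta,\OO_\Delta^*)\cong H^2(\Delta;\Z)=0, \]
and $\OO(m+2)|_\Delta$ has a section without zeros.

The kernel of the restriction map $\OO(m+2)\to\OO(m+2)|_\Delta$ is isomorphic to $\OO(1)$, and $H^1(\C\times\PP^1,\OO(1))=0$. So this section extends to a form of degree $m+2$ with entire coefficients. The coefficient of $t^{m+2}$ has no zeros, because $\{s=0\}\subset\Delta$. Divide by this coefficient and set $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
(1) Let $x : X\to\C$ be a proper holomorphic map of degree $n$. By interpolation on a discrete set, choose $g_0\in\OO(X)$ that is injective on one regular fibre of $x$ and has nonzero differential at every critical point of $x$. The discriminant of $g_0$ over $\OO(\C)$ is not identically zero. Hence the fibres of $x$ on which $g_0$ is not injective form a closed discrete subset of $X$. Choose $g_1\in\OO(X)$ injective on this subset, and put
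\[ u(p,t)=g_0(p)+tg_1(p),\qquad (p,t)\in X\times\C. \]

The sheaf $x_*\OO_X$ is locally free of rank $n$ on $\C$, hence free. Let $D(z,t)$ be the determinant of $1,u,\dots,u^{n-1}$ with respect to a basis. It is a polynomial in $t$ of degree at most $m=\binom n2$ with entire coefficients. We have $D(z,t)\ne0$ if and only if $u(\cdot,t)$ generates the $n$-dimensional algebra $\OO(X)/(x-z)$. This holds if and only if $u(\cdot,t)$ separates the points of $x^{-1}(z)$ and has nonzero differential at the critical points of $x$ in that fibre.

This has two consequences. First, by the choice of $g_0$ and $g_1$, the polynomial $D(z,\cdot)$ has only finitely many zeros for each $z$. Second, the map
\begin{equation}
\label{eq:surface}
(p,t)\mapsto\bigl(x(p),\,t,\,u(p,t)\bigr)
\end{equation}
is an injective immersion of the surface $S=\{(p,t)\in X\times\C : D(x(p),t)\ne0\}$ into $\C^3$.

Let $Q$ be given by Lemma~\ref{lem:skolem}. For $c\in\C$ define
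\[ X_c=\bigl\{(p,t)\in X\times\C : Q(x(p),t)+(u(p,t)-c)\,D(x(p),t)=0\bigr\}. \]
The second summand has degree at most $m+1$ in $t$, so the equation is monic of degree $m+2$. The projection $\pi : X_c\to X$ is therefore proper, with at most $m+2$ points in each fibre. Since $Q$ and $D$ have no common zero, $X_c$ is contained in $S$, where it is the level set $\{u+Q/D=c\}$. By Sard's theorem it is a smooth curve for almost every $c$. Fix such a $c$.

On $X_c$, the third component $u=c-Q/D$ of \eqref{eq:surface} is a holomorphic function of the first two. Hence
\[ X_c\to\C^2,\qquad (p,t)\mapsto(x(p),t), \]
is an injective immersion. It is proper because its first component $x\circ\pi$ is proper. Any connected component $\widetilde X$ of $X_c$ is the required covering.

(2) Let $X=\mathring M$, where $M$ is a compact bordered Riemann surface of genus $g$. Realise $M$ as a smoothly bounded domain in a compact Riemann surface $R$ of genus $g$, and choose $p_\infty\in R\setminus M$. By the Riemann--Roch theorem there is a nonconstant meromorphic function on $R$ whose only pole is at $p_\infty$ and has order at most $g+1$. Apply the construction in (1) to this function on $R\setminus\{p_\infty\}$, and choose $c$ to be also a regular value of the restriction of $u+Q/D$ to the real hypersurface $S\cap(bM\times\C)$.

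A connected component $\widetilde M$ of $\pi^{-1}(M)$ is then a compact bordered Riemann surface with smooth boundary, holomorphically embedded in $\C^2$. Its interior $\widetilde X$ is a branched covering of $X$ of degree at most $\binom{g+1}2+2$. By \cite[Corollary~1.2]{ForstnericWold2009}, the interior of a compact bordered Riemann surface that embeds holomorphically into $\C^2$ admits a proper holomorphic embedding into $\C^2$. Applying this to $\widetilde M$ completes the proof.
\end{proof}

\end{document}
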